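\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\newcommand{\LR}[1]{{\langle {#1}\rangle}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{The lifespan of classical solutions of one dimensional semilinear wave equations with characteristic weights for data of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known upper bounds of the lifespan for one dimensional semilinear wave equations with characteristic weights require positivity of the data. We prove them for all non-zero data whose initial speed has zero integral, and for all data whose initial speed has negative integral, outside one sector of the parameter plane. Inside this sector they can be false: we obtain global solutions where blow-up had been announced. The parameters for which they fail are characterized by a limit equation, and the largest of them is located sharply as the power tends to infinity.
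\end{abstract}

\section{Introduction}
This paper concerns a model for extending the general theory of one dimensional nonlinear wave equations \cite{LYZ} to non-autonomous terms. We consider
\begin{equation}\label{IVP}
\left\{\begin{array}{ll}
u_{tt}-u_{xx}=F(x,t)|u|^p & \mbox{in }\R\times(0,\infty),\\
u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x) & \mbox{for }x\in\R,
\end{array}\right.
\end{equation}
where $p>1$, $\e>0$ is small, and
\begin{equation}\label{F}
F(x,t)=\LR{t+\LR{x}}^{-1-a}\LR{t-\LR{x}}^{-1-b},\qquad \LR{x}=(1+x^2)^{1/2},\quad a,b\in\R.
\end{equation}
Throughout, $(f,g)\in C_0^2(\R)\times C_0^1(\R)$ is not identically zero and is supported in $\{|x|\le R\}$, $R>1$. We write $T(\e)$ for the lifespan of the classical solution, and set
\[
m:=\frac12\int_\R g(x)\,dx.
\]

For $a=b=-1$ the order of $T(\e)$ was found by Zhou \cite{Z}. The weight (\ref{F}) was studied by Kitamura, Takamura and Wakasa \cite{KTW}, who proved $T(\e)=\infty$ for $a>0$ and $a+b>0$. For the other parameters, put $A(T):=\int_R^Ts^{-1-a}ds$ and
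\[
E(T):=\left\{\begin{array}{ll}
\log T & \mbox{if }a+b=0,\ a>0,\ \mbox{ or }\ a=0,\ b>0,\\
\log^2T & \mbox{if }a=b=0,\\
T^{-a} & \mbox{if }a<0,\ b>0,\\
T^{-a}\log T & \mbox{if }a<0,\ b=0,\\
T^{-a-b} & \mbox{if }a+b<0,\ b<0.
\end{array}\right.
\]
The estimates announced in the introduction of \cite{KTW}, and again in \cite[Theorem 5]{T}, say that for small $\e$
\begin{align}
c\le\e^{p-1}E(T(\e))\le C&\qquad\mbox{if }m\ne0,\label{est1}\\
c\le\e^{p(p-1)}A(T(\e))^{p-1}E(T(\e))\le C&\qquad\mbox{if }m=0.\label{est2}
\end{align}
Here and below $c,C$ are positive constants independent of $\e$. The lower bounds are proved for all data in \cite[Theorems 1.2, 1.3]{KTW}. The upper bounds are proved only for $m>0$, and for $f\ge0$, $g\equiv0$, respectively \cite[Theorems 1.4, 1.5]{KTW}. We know of no later work which removes these conditions.

Our purpose is to treat all the remaining data. We find that (\ref{est2}) always holds, whereas (\ref{est1}) does not. If $m<0$, the nonlinear term first pushes the solution up towards zero, and blow-up occurs only if the solution crosses zero. For the damped wave equation, global solutions under pointwise sign conditions go back to Li and Zhou \cite{LZ}. A sign dichotomy for a derivative nonlinearity was recently obtained by Kaabi \cite{K}. Our condition is on the single number $m$.

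We begin with global existence. For $a>0$ we set $\theta:=-b/a$.

\begin{thm}\label{global}
Let $m<0$, $a>0$ and $\theta\ge1$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\theta<(1+\sqrt p)/2$;
\item[\rm(ii)] $\theta\le(p+5)/6$;
\item[\rm(iii)] $\theta\le p-\rho^p$ and $p\ge p_0(\rho)$, where $\rho\in(1/2,1)$ is arbitrary and $p_0(\rho)$ is a constant depending only on $\rho$.
\end{itemize}
Then $T(\e)=\infty$ and $|u|\le C\e$ for all sufficiently small $\e$.
\end{thm}

Thus (\ref{est1}) is false for $m<0$ on the whole half-line $a+b=0$, $a>0$, and in an open sector below it, for every $p>1$. The next two theorems give the upper bounds.

\begin{thm}\label{zero}
Let $m=0$, and let $a\le0$ or $a+b\le0$. Then (\ref{est2}) holds for every $(f,g)\not\equiv(0,0)$.
\end{thm}

\begin{thm}\label{negative}
Let $m<0$, and let $a\le0$ or $pa+b\le0$. Then (\ref{est1}) holds.
\end{thm}

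What remains is a part of the sector $a>0$, $1<\theta<p$, with $m<0$. To describe it, set
\[
W(s,r):=\max(s,r)^{-1-a}\min(s,r)^{-1-b}\qquad(s,r>0).
\]
For $b<0$ and $a+b<0$, consider the limit equation
\begin{equation}\label{limit}
U(s,r)=\pm1+\frac14\int_0^s\!\!\int_0^rW|U|^p\,dr'ds'.
\end{equation}
Let $\tau_\pm\in(0,\infty]$ be the supremum of those $\tau$ for which (\ref{limit}) has a continuous solution on $\{s,r\ge0,\ s+r\le2\tau\}$. It depends only on $a,b,p$.

\begin{thm}\label{exact}
Let $b<0$, $a+b<0$ and $\pm m>0$. Then
\[
\lim_{\e\to0}(|m|\e)^{\gamma}T(\e)=\tau_\pm,\qquad\gamma:=\frac{p-1}{-a-b}.
\]
Moreover $\tau_+<\infty$, and $\tau_-=\infty$ if and only if (\ref{limit}) has a non-positive solution on the whole quadrant.
\end{thm}

\begin{thm}\label{set}
For every $p>1$ there is a non-empty, relatively closed set $\Theta_p\subset(1,\infty)$ with the following property. If $m<0$, $a>0$ and $\theta>1$, then (\ref{est1}) holds when $\theta\notin\Theta_p$, and $\e^\gamma T(\e)\to\infty$ when $\theta\in\Theta_p$. The number $\theta^*(p):=\max\Theta_p$ satisfies
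\[
\frac{p+5}6\le\theta^*(p)<p,\qquad\lim_{p\to\infty}\bigl(p-\theta^*(p)\bigr)^{1/p}=\frac12.
\]
\end{thm}

One motivation in \cite{KTW} was the damped wave equation
\begin{equation}\label{damped}
\psi_{tt}-\psi_{xx}+\frac2{1+t}\psi_t=|\psi|^p,\qquad(\psi,\psi_t)|_{t=0}=(\e f,\e g).
\end{equation}
Its critical power is the Fujita exponent $3$. The lifespan estimate of Wakasa \cite{W} for $p\le3$ is quoted in \cite{KaTW,KTW,T} under the condition $\int(f+g)dx\neq0$. This condition is not sufficient.

\begin{cor}\label{cor}
If $2.9\le p\le3$ and $\int_\R(f+g)dx<0$, then (\ref{damped}) has a global classical solution for all sufficiently small $\e$.
\end{cor}

\begin{rem}\rm
For large $p$, global existence and blow-up are established on the two sides of $\theta=p-2^{-p+o(p)}$. So the line $pa+b=0$ is asymptotically, but never exactly, the border. For fixed $p$ we have no formula for $\Theta_p$ and do not prove that it is an interval. For $\theta\in\Theta_p$ not covered by Theorem \ref{global}, we prove that (\ref{est1}) fails, but not that $T(\e)=\infty$.
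\end{rem}

Section 2 collects the basic lemmas. Theorem \ref{global} and Corollary \ref{cor} are proved in Section 3, Theorem \ref{zero} in Section 4, Theorems \ref{negative} and \ref{exact} in Section 5, and Theorem \ref{set} in Section 6. As in \cite{KTW}, we work with pointwise estimates in the tradition of John \cite{J}. The idea of rescaling to a limit problem is due to Lindblad \cite{L} and Zhou \cite{Z}, and we claim no novelty for $a=b=-1$.

\section{Preliminaries}
Set $q:=p-1$. We regard $u$ and $F$ as functions of $\alpha=t+x$ and $\beta=t-x$, and put
\[
\Sigma:=\{\alpha,\beta\ge-R,\ \alpha+\beta\ge0\},\qquad
\Delta(\alpha,\beta):=\Sigma\cap\{\alpha'\le\alpha,\ \beta'\le\beta\}.
\]
We use the following standard facts; see \cite[Section 2]{KTW} for the first two. The solution is supported in $\Sigma$. Classical solutions are the continuous solutions of
\begin{equation}\label{IE}
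u(\alpha,\beta)=\e u^0(\alpha,\beta)+\mu(\Delta(\alpha,\beta)),\qquad d\mu:=\tfrac14F|u|^pd\alpha d\beta,
\end{equation}
where $u^0$ is the free solution with data $(f,g)$. If $T(\e)<\infty$, then $u$ is unbounded as $t\uparrow T(\e)$.

By d'Alembert's formula, $u^0$ is bounded and
\[
u^0=h(\beta):=\frac12f(-\beta)+\frac12\int_{-\beta}^\infty g\,dx\quad\mbox{for }\alpha\ge R,\qquad h(\beta)=m\quad\mbox{for }\beta\ge R.
\]
Hence $u$ is non-decreasing in each variable on $\{\alpha,\beta\ge R\}$, and
\begin{equation}\label{rect}
u(\alpha,\beta)\ge u(\alpha_0,\beta)+\mu([\alpha_0,\alpha]\times[\beta_0,\beta])\quad(\alpha\ge\alpha_0\ge R,\ \beta\ge\beta_0\ge-R).
\end{equation}
It also follows from (\ref{IE}) that, for $\alpha,\beta\ge R$ and $K\ge0$,
\begin{equation}\label{past}
u(\alpha,\beta)\le K\e\quad\Longrightarrow\quad|u|\le(K+2\|u^0\|_\infty)\e\ \mbox{ in }\Delta(\alpha,\beta).
\end{equation}

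\begin{lem}\label{weight}
{\rm(a)} On $\Sigma$ we have $c\le F(\alpha,\beta)/W(\alpha+R+1,\beta+R+1)\le C$.

{\rm(b)} $F/W\to1$ uniformly as $\min(\alpha,\beta)\to\infty$.

{\rm(c)} $\alpha^{1+a}F\to\LR{\beta}^{-1-b}$ as $\alpha\to\infty$ with $\beta$ fixed.
\end{lem}
\begin{proof}
We have $t+|x|=\max(\alpha,\beta)$ and $t-|x|=\min(\alpha,\beta)$. The difference $\LR{x}-|x|$ lies in $(0,1]$ and tends to $0$ as $|x|\to\infty$.
\end{proof}

\begin{lem}\label{blow}
Let $U$ be continuous on $[s_0,s_1]\times[r_0,r_1]$, let $k,l$ be positive continuous functions, and let $\delta>0$. If
\[
U(s,r)\ge\delta+\int_{s_0}^s\!\int_{r_0}^rk(s')l(r')|U|^p\,dr'ds'
\]
there, then $\delta^q\int_{s_0}^{s_1}k\int_{r_0}^{r_1}l\le(1-2^{-q/2})^{-2}$.
\end{lem}
\begin{proof}
By changing variables we may assume $k=l=1$ and $s_0=r_0=0$. The right-hand side $V$ satisfies $V(s+s',r+r')\ge V(s,r)+s'r'V(s,r)^p$. Let $V_j$ be its value at $(1-2^{-jq/2})(s_1,r_1)$. If the conclusion fails, then $V_{j+1}\ge V_j+(2^j\delta)^{-q}V_j^p$. So $V_j\ge2^j\delta$ for all $j$, which contradicts the boundedness of $V$.
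\end{proof}

\begin{lem}\label{compact}
Let $K=[0,s_1]\times[r_0,r_1]$, $H\in C([r_0,r_1])$, and $W_j\to W_\infty$ in $L^1(K)$. Suppose that $U_j\in C(K)$ are uniformly bounded and that
\[
U_j(s,r)=H(r)+\int_0^s\!\!\int_{r_0}^rW_j|U_j|^p\,dr'ds'+o(1)
\]
uniformly. Then a subsequence converges uniformly to a solution of $U=H+\int_0^s\int_{r_0}^rW_\infty|U|^p$.
\end{lem}
\begin{proof}
The $W_j$ are uniformly integrable, so the integral terms are equicontinuous. Apply the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Proofs of Theorem \ref{global} and Corollary \ref{cor}}
Let $a>0$ and $m<0$. Put $\kappa:=\theta-1$ and $\sigma:=\kappa/q\in[0,1)$. About $F$ we use only the upper bound in Lemma \ref{weight}(a) and
\begin{equation}\label{kpm}
k_-W\le F\le k_+W\quad\mbox{for }\min(\alpha,\beta)\ge\beta_0\ (\ge R).
\end{equation}
For the weight (\ref{F}), the constants $k_\pm$ can be taken as close to $1$ as we wish. We fix $k_\pm$ and $\beta_0$ first, and then take $\e$ small.

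\subsection{Basic inequalities}
Replace $|u|^p$ in (\ref{IE}) by the globally Lipschitz function $\min(|u|,1)^p$. The modified equation has a global continuous solution $u$. It suffices to prove $\mu(\Sigma)\le|m|\e$, because then $|u|\le C\e\le1$ and $u$ solves the original equation.

Since $a>0$, the weight $F$ is integrable over $\Omega(\beta_1):=\Sigma\cap\{\min(\alpha,\beta)\le\beta_1\}$ for every $\beta_1$. This set contains $\Delta(P)$ for each of its points $P$. A continuity argument in $t$ therefore gives $|u|\le2\|u^0\|_\infty\e$ in $\Omega(\beta_0)$.

Introduce $X=a\log\alpha$, $Y=a\log\beta$, $Y_0=a\log\beta_0$, and
\[
v:=-(2a)^{-2/q}u,\qquad\nu:=(2a)^{-2/q}\mu,\qquad v_0:=(2a)^{-2/q}|m|\e.
\]
For $X,Y\ge Y_0$ we have $v=v_0-\nu(\Delta)$, so $v$ is non-increasing in each variable. Where $|u|\le1$, we have $d\nu=G|v|^pdXdY$ with $G=\alpha\beta F$, and
\[
k_-\le G\,e^{\max(X,Y)-\theta\min(X,Y)}\le k_+.
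\]
Define
\[
Z(Y):=v_0-\nu(\Omega(e^{Y/a})),\qquad D(Y):=v(Y,Y),\qquad N:=D-Z.
\]
Then $Z$ is continuous and $Z(Y_0)\ge v_0-C\e^p$. Let $[Y_0,Y_1)$ be the maximal interval on which $Z>0$. We have to show that $Y_1=\infty$.

Let $Y\in[Y_0,Y_1)$. For $X\ge Y$, both $v(X,Y)$ and $v(Y,X)$ lie in $[Z(Y),D(Y)]\subset(0,v_0]$, so the modification is inactive there. Hence
\begin{equation}\label{Z}
Z'(Y)\ge-2k_+D^p\int_Y^\infty e^{-X+\theta Y}dX=-2k_+e^{\kappa Y}D^p.
\end{equation}
The number $N(Y)$ is the $\nu$-measure of the set where one coordinate is at most $Y$ and the other exceeds $Y$. The part of this set in $\Omega(\beta_0)$ contributes at most $C\e^pe^{-Y}$. Thus
\begin{equation}\label{N}
N(Y)\le C\e^pe^{-Y}+k_+\int_Y^\infty\!\!\int_{Y_0}^Ye^{-X+\theta Y'}\{v(X,Y')^p+v(Y',X)^p\}dY'dX.
\end{equation}

\begin{lem}\label{diag}
If $\theta>1$, then $e^{\sigma Y}D(Y)\le d_*:=(\theta\sigma/(2k_-))^{1/q}$ on $[Y_0,Y_1)$.
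\end{lem}
\begin{proof}
By the monotonicity of $v$, we have $-D'\ge2k_-D^p\int_{Y_0}^Ye^{-Y+\theta Y'}dY'$. Therefore
\[
(D^{-q})'\ge\frac{2qk_-}\theta(e^{\kappa Y}-e^{\theta Y_0-Y}),\qquad D^{-q}\ge v_0^{-q}-C+\frac{2k_-}{\theta\sigma}e^{\kappa Y}.
\]
For small $\e$ we have $v_0^{-q}\ge C$.
\end{proof}

\subsection{Condition (i) and Corollary \ref{cor}}
\begin{lem}\label{small}
If $4k_+\theta(\theta-1)<k_-q$, then $Y_1=\infty$.
\end{lem}
\begin{proof}
There is $\ell<1/8$, independent of small $\e$, with $k_+e^{\kappa Y}D^q\le\ell$. This follows from Lemma \ref{diag} if $\theta>1$, and from $D\le v_0$ if $\theta=1$.

We have $D<2Z$ at $Y_0$. As long as $D\le2Z$, (\ref{Z}) gives $Z'\ge-Z/2$. So $Z(Y')\le e^{(Y-Y')/2}Z(Y)$ for $Y'\le Y$, and $Z(Y)\ge c\e e^{-Y/2}$. Then (\ref{N}) yields
\[
N(Y)\le C\e^pe^{-Y}+2\ell\int_{Y_0}^Ye^{Y'-Y}D(Y')dY'\le(C\e^q+8\ell)Z(Y)<Z(Y).
\]
Hence $D<2Z$ persists on $[Y_0,Y_1)$, and $Z$ cannot reach $0$.
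\end{proof}

Condition (i) means $4\theta(\theta-1)<q$, so Theorem \ref{global} is proved in this case.

\begin{proof}[Proof of Corollary \ref{cor}]
The function $u=(1+t)\psi$ solves (\ref{IVP}) with $F=(1+t)^{1-p}$ and with $f+g$ in place of $g$. Take $a=p-2$ and $b=-1$. The upper bound in Lemma \ref{weight}(a) holds, and so does (\ref{kpm}) with $k_+=2^{p-1}$ and $k_-$ arbitrarily close to $1$. Lemma \ref{small} applies if $2^{p+1}(3-p)<(p-1)(p-2)^2$. For $2.9\le p\le3$, the left side is at most $2^{3.9}/10<1.5$ and the right side is at least $1.539$.
\end{proof}

\subsection{Conditions (ii) and (iii)}
For $p<4$ or $\theta=1$, condition (ii) implies (i). From now on let $p\ge4$ and $\theta>1$. For $X\ge Y$ set $\xi:=e^{Y-X}\in(0,1]$, $\hat v:=e^{\sigma Y}v(X,Y)$, and
\[
\Phi(X,Y):=e^{-(1-\sigma)Y}\int_{Y_0}^Ye^{\theta Y'}v(X,Y')^pdY',\qquad n(Y):=\int_0^1\Phi\,d\xi,
\]
where the last integral is taken with $Y$ fixed. Since $\theta-(1-\sigma)=p\sigma$, we have, with $X$ fixed,
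\begin{equation}\label{Phi}
\partial_Y\Phi=-(1-\sigma)\Phi+\hat v^p,\qquad\Phi(X,Y_0)=0.
\end{equation}
For fixed $Y$, the function $\Phi$ is non-decreasing in $\xi$. From $D(Y)-v(X,Y)\ge\nu([Y,X]\times[Y_0,Y])$ and Lemma \ref{diag} we get
\begin{equation}\label{key}
0\le\hat v\le d_*-k_-\int_\xi^1\Phi\,d\xi'\le d_*-k_-(1-\xi)\max\{\Phi,n\}.
\end{equation}
By (\ref{Phi}) and (\ref{key}), the growth of $\Phi$ reduces its own source term. This is the mechanism of the proof.

Let $\tilde n$ be defined like $n$, with $v(Y',X)$ in place of $v(X,Y')$. Every bound for $n$ below holds for $\tilde n$ by the same proof. By (\ref{N}),
\begin{equation}\label{Nn}
e^{\sigma Y}N\le C\e^p+k_+(n+\tilde n).
\end{equation}

\begin{lem}\label{barrier}
Let $\omega:=(\sigma/(2pk_+))^{1/q}$. Suppose that $n,\tilde n\le n_*$ on $[Y_0,Y_1)$, where $n_*$ is independent of $\e$ and $2k_+n_*<(1-1/p)\omega$. Then $Y_1=\infty$, and $\zeta:=e^{\sigma Y}Z>\omega/p$ for all large $Y$.
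\end{lem}
\begin{proof}
Define $Y_*$ by $e^{\sigma Y_*}v_0=\omega$. For $Y\le Y_*$, (\ref{Z}) and $D\le v_0$ give
\[
Z(Y)\ge v_0\Bigl(1-C\e^q-\frac{2k_+\omega^q}\kappa\Bigr)=v_0\Bigl(1-C\e^q-\frac1{pq}\Bigr)>\frac{v_0}p.
\]
So $Y_*<Y_1$ and $\zeta(Y_*)>\omega/p$. Suppose that $\zeta$ first returns to $\omega/p$ at some later point. There $e^{\sigma Y}D<\omega$ by (\ref{Nn}), and (\ref{Z}) gives
\[
\zeta'\ge\sigma\zeta-2k_+(e^{\sigma Y}D)^p>\sigma\omega/p-2k_+\omega^p=0.
\]
This is impossible.
\end{proof}

\noindent{\bf Case 1. Condition (ii).}
Here $\sigma\le1/6$. Differentiate $n=\int_Y^\infty e^{Y-X}\Phi\,dX$, and use $\Phi(Y,Y)\ge n$, (\ref{Phi}) and (\ref{key}). Where $n>0$ we obtain
\[
n'\le-(1-\sigma)n+\int_0^1\hat v^pd\xi\le-(1-\sigma)n+\frac{d_*^{p+1}}{k_-(p+1)n}.
\]
Since $n(Y_0)=0$, it follows that $n^2\le n_*^2:=d_*^{p+1}/\{k_-(p+1)(1-\sigma)\}$. For $k_\pm=1$ we have
\[
\Bigl(\frac{2n_*}\omega\Bigr)^2=\frac{2\theta}{p+1}\cdot\frac\sigma{1-\sigma}\cdot(p\theta)^{2/q}\le\frac35\cdot\frac15\cdot6^{2/3}<\frac9{16}\le\Bigl(1-\frac1p\Bigr)^2.
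\]
We used that $\{(1+q)(1+q/6)\}^{1/q}$ decreases in $q$, and that $q\ge3$. Hence Lemma \ref{barrier} applies when $k_\pm$ are close to $1$.

\medskip
For condition (iii) we need one more lemma.

\begin{lem}\label{near}
There are numbers $\eta_p\to0$ $(p\to\infty)$ such that the following holds for large $p$. If $k_-\ge1/2$, and $\Phi\le\phi$ whenever $\xi\le p^{-2}$, then $n\le\phi+\eta_p$.
\end{lem}
\begin{proof}
We have $d_*\le p^{1/q}$. Fix $(X,Y)$ with $p^{-2}<\xi<1$, and follow $\Phi(X,Y')$ from $Y'=\max(Y_0,X-2\log p)$ to $Y'=Y$. This interval has length at most $2\log p$, and the initial value is at most $\phi$.

By (\ref{Phi}) and (\ref{key}), the derivative is always at most $d_*^p\le p^2$. Where $\Phi(X,Y')\ge p^{-1/2}/(1-\xi)$, it is at most $(p^{1/q}-p^{-1/2}/2)^p\le1/p$, because $1-e^{Y'-X}\ge1-\xi$. Therefore
\[
\Phi(X,Y)\le\phi+\frac{2\log p}p+\min\Bigl\{\frac{p^{-1/2}}{1-\xi},\ 2p^2\log p\Bigr\}.
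\]
The integral of the last term over $0<\xi<1$ is $O(p^{-1/2}\log p)$.
\end{proof}

\noindent{\bf Case 2. Condition (iii).}
By Case 1 we may assume $\sigma\ge1/6$. Take $k_\pm=1\pm1/p$ and fix $\phi\in(1-\rho,1/2)$. At a point where $\xi\le p^{-2}$ and $\Phi=\phi$, (\ref{key}) gives
\[
\hat v\le p^{1/q}-(1-p^{-1})(1-p^{-2})\phi.
\]
The right-hand side tends to $1-\phi<\rho$ as $p\to\infty$. Since $1-\sigma=(p-\theta)/q\ge\rho^p/q$, (\ref{Phi}) shows that $\partial_Y\Phi<0$ at such a point if $p$ is large. Hence $\Phi\le\phi$ whenever $\xi\le p^{-2}$, and $n\le\phi+\eta_p$ by Lemma \ref{near}.

Finally $\omega\ge(24p)^{-1/q}\to1$ and $2\phi<1$. So Lemma \ref{barrier} applies for $p\ge p_0(\rho)$. This completes the proof of Theorem \ref{global}.\hfill$\Box$

\section{Proof of Theorem \ref{zero}}
Let $16R^2\le T<T(\e)$. Put $\alpha_T:=T/2$ if $a<0$, and $\alpha_T:=\sqrt T$ if $a\ge0$.

\begin{lem}\label{pos}
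If $u(\alpha_T,R)\ge\delta>0$, then $\delta^qE(T)\le C$.
\end{lem}
\begin{proof}
We have $u\ge\delta$ for $\alpha\ge\alpha_T$, $\beta\ge R$, and $F\ge c\alpha^{-1-a}\beta^{-1-b}$ for $\alpha\ge\beta\ge R$. In the first three cases below, the claim follows from (\ref{rect}) and Lemma \ref{blow} on the indicated rectangle.

\smallskip\noindent{\bf Case 1. $a<0$.} Use $[T/2,T]\times[R,T/2]$.

\smallskip\noindent{\bf Case 2. $a=0$ and $b\ge0$.} Use $[\sqrt T,T]\times[R,\sqrt T]$.

\smallskip\noindent{\bf Case 3. $a\ge0$ and $a+b<0$.} Use $[T/2,T]\times[T/4,T/2]$.

\smallskip\noindent{\bf Case 4. $a>0$ and $a+b=0$.} Let $s_j=2^j\sqrt T$ and $D_j=u(s_j,s_j)$ for $0\le j\le J:=\lfloor\frac12\log_2T\rfloor$. On $[s_j,s_{j+1}]^2$ we have $F\ge cs_j^{-2}$. For $j<J$, (\ref{rect}) and Lemma \ref{blow} give $D_j\le C$ and $D_{j+1}\ge D_j+cD_j^p$. Hence $D_j^{-q}-D_{j+1}^{-q}\ge c'>0$. Summing over $j$ gives $c'J\le\delta^{-q}$.
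\end{proof}

Now let $m=0$. The function $h$ and its counterpart $\tilde h$ for the reflected data satisfy $h(-x)+\tilde h(x)=f(x)$. If both vanish identically, then $f\equiv0$, and hence $g\equiv0$. After a reflection in $x$, we may thus assume that $|h|\ge h_0>0$ on an interval $I\subset[-R,R]$.

By (\ref{IE}), $u(\alpha_T,R)=\mu(\Delta(\alpha_T,R))$, and $|u-\e h|\le u(\alpha_T,R)$ on $[R,\alpha_T]\times I$. So either $u(\alpha_T,R)\ge\e h_0/2$, or $|u|\ge\e h_0/2$ on this rectangle. In the second case its $\mu$-measure is at least $c\e^pA(\alpha_T)\ge c'\e^pA(T)$. In both cases Lemma \ref{pos} gives
\[
\min\{\e,\e^pA(T)\}^qE(T)\le C.
\]
If the minimum is $\e$, then $A(T)\le CE(T)\le C'\e^{-q}$, that is, $\e^pA(T)\le C'\e$. Therefore $\e^{pq}A(T)^qE(T)\le C$ in all cases. Letting $T\uparrow T(\e)$ proves the upper bound in (\ref{est2}). The lower bound is \cite[Theorem 1.3]{KTW}.\hfill$\Box$

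\section{Proofs of Theorem \ref{negative} and Theorem \ref{exact}}
\subsection{Proof of Theorem \ref{exact}}
Since $b<0$ and $a+b<0$, the function $\mathcal W(s,r):=\int_0^s\int_0^rW$ is continuous on the closed quadrant. It vanishes on the axes and is homogeneous of degree $-a-b$. Local existence and uniqueness for (\ref{limit}) follow by contraction on thin strips $\{t_1\le s+r\le t_2\}$.

Put $L:=(|m|\e)^{-\gamma}$, so that $(|m|\e)^qL^{-a-b}=1$. By Lemma \ref{weight}(a),
\begin{equation}\label{mass}
\e^q\iint_{\Delta(\alpha,\beta)}F\le C\,\mathcal W\Bigl(\frac{\alpha+R+1}L,\frac{\beta+R+1}L\Bigr).
\end{equation}
Below, $\e_j\to0$, and $u_j,L_j$ are the corresponding solutions and scales.

\begin{lem}\label{rescale}
Let $P_j=(\alpha_j,\beta_j)$ satisfy $P_j/L_j\to(s_*,r_*)$ with $s_*,r_*>0$. Suppose that $|u_j|\le C\e_j$ in $\Delta(P_j)$. Then (\ref{limit}) has a solution $U$ on $[0,s_*]\times[0,r_*]$, and $u_j(P_j)/(|m|\e_j)\to U(s_*,r_*)$ along a subsequence.
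\end{lem}
\begin{proof}
Set
\[
U_j(s,r):=\frac1{|m|\e_j}u_j\Bigl(R+(\alpha_j-R)\frac s{s_*},\ R+(\beta_j-R)\frac r{r_*}\Bigr).
\]
By (\ref{mass}), the set $\{\min(\alpha,\beta)\le R\}$ contributes $o(1)$ to the equation for $U_j$. By Lemma \ref{weight}(b), the rescaled weights converge to $W/4$ uniformly away from the axes. By (\ref{mass}), their integrals near the axes are uniformly small as $j\to\infty$. So they converge in $L^1$, and Lemma \ref{compact} applies.
\end{proof}

\noindent{\bf Lower bound.}
Suppose that $T(\e_j)\le\tau L_j$ with $\tau<\tau_\pm$. Choose $M$ larger than $\|u^0\|_\infty/|m|$ and than the maximum of $|U|$ on $\{s+r\le2\tau\}$. Let $P_j$ be a point with the smallest $t$ at which $|u_j|=M|m|\e_j$. Along a subsequence, $P_j/L_j\to(s_*,r_*)$ with $s_*,r_*\ge0$ and $s_*+r_*\le2\tau$.

If $s_*r_*=0$, then (\ref{IE}) and (\ref{mass}) give $|u_j(P_j)|\le(\|u^0\|_\infty+o(1))\e_j$. Otherwise Lemma \ref{rescale} and uniqueness give $|U(s_*,r_*)|=M$. Both contradict the choice of $M$.

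\medskip\noindent{\bf Upper bound.}
Suppose that $\tau_\pm<\infty$ and $T(\e_j)>(\tau_\pm+3\eta)L_j$ for some $\eta>0$. Take $s,r\ge0$ with $s+r\le2(\tau_\pm+\eta)$, and put $P_j=L_j(s+\eta/2,r+\eta/2)$. The square $P_j+[0,\eta L_j]^2$ lies in $\{t<T(\e_j)\}$, and $F\ge cL_j^{-2-a-b}$ on it. By (\ref{rect}) and Lemma \ref{blow}, $u_j(P_j)\le C\e_j$.

Now (\ref{past}) and Lemma \ref{rescale} give a solution of (\ref{limit}) on $[0,s+\eta/2]\times[0,r+\eta/2]$. By uniqueness these solutions fit together on $\{s+r\le2(\tau_\pm+\eta)\}$. This contradicts the definition of $\tau_\pm$.

\medskip
Finally, suppose that a global solution of (\ref{limit}) takes a value $\delta>0$. It is non-decreasing in each variable, so Lemma \ref{blow} on $[s,2s]^2$ gives $\delta^qs^{-a-b}\le C$ for all large $s$. This is absurd. Hence every global solution is non-positive, which proves the last sentence of the theorem.\hfill$\Box$

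\subsection{Proof of Theorem \ref{negative}}
The lower bound is \cite[Theorem 1.2]{KTW}. We prove the upper bound.

\medskip\noindent{\bf Case 1. $b<0$.}
Then $a+b<0$, and by Theorem \ref{exact} we must show that $\tau_-<\infty$. Suppose that $v:=-U\ge0$ on the whole quadrant. The measure $d\nu=\frac14Wv^pdsdr$ has total mass at most $1$. So there is $\eta\in(0,1)$ with $v\ge1/2$ on $\{\min(s,r)\le\eta\}$. If $a\le0$, this forces $\nu([1,\infty)\times[0,\eta])=\infty$, a contradiction.

Let $a>0$. Since $v(s,r)$ is at least the $\nu$-measure of the complement of $[0,s]\times[0,r]$, we have
\begin{equation}\label{tail}
v(s,r)\ge\nu([0,\eta]\times(r,\infty))\ge cr^{-a}\qquad(r\ge1).
\end{equation}
Using (\ref{tail}) and $pa+b\le0$, we get for $s>1$
\[
v(s,s)\ge\nu((s,\infty)\times[1,s])\ge cs^{-a}\int_1^sr^{-1-b-pa}dr\ge cs^{-a}\log s.
\]
On the other hand, the monotonicity of $v$ gives $-\frac d{ds}v(s,s)\ge cs^{-1-a-b}v(s,s)^p$. Hence $v(s,s)\le Cs^{(a+b)/q}\le Cs^{-a}$ for $s>1$. This is again a contradiction.

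\medskip
For $b\ge0$ we use a different limit equation.

\begin{lem}\label{strip}
Let $H,w\in C([r_0,r_1])$ with $H\not\equiv0$ and $w>0$. There is no continuous $v\ge0$ on $[0,\infty)\times[r_0,r_1]$ with $v=H(r)-\int_0^s\int_{r_0}^rwv^p$.
\end{lem}
\begin{proof}
We may assume $w=1$ and $[r_0,r_1]=[0,1]$. Such a $v$ is non-increasing in $s$, and $v^p$ is integrable. So its limit as $s\to\infty$, which is continuous in $r$, vanishes. Thus
\[
v(s,r)=\int_s^\infty\!\!\int_0^rv^p\,dr'ds'.
\]
For $s'\le s$ and $r'\ge r$ it follows that $v(s',r')\ge v(s,r)+\int_{s'}^s\int_r^{r'}v^p$. Lemma \ref{blow}, with the direction of $s$ reversed, gives $v(s,r)^qs(1-r)\le C$.

Hence $M(r):=\sup_{s>0}s^{1/q}v(s,r)$ is finite and non-decreasing for $r<1$, and $M(r)\le q\int_0^rM^p$. Gronwall's inequality gives $M\equiv0$. So $H\equiv0$, a contradiction.
\end{proof}

\noindent{\bf Case 2. $a\le0\le b$.}
Suppose that the upper bound fails. Then there are $\e=\e_j\to0$ and $T_j<T(\e_j)$ with $\e^qE(T_j)\to\infty$. We make the following choices.
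\begin{itemize}
\item If $b>0$: $\lambda=1$, $\beta(r)=r$, $[r_0,r_1]=[-R,R]$ and $w=\frac14\LR{r}^{-1-b}$.
\item If $b=0$: $\beta(r)=Re^{\lambda r}$, $[r_0,r_1]=[0,1]$ and $w=\frac14$. Here $\lambda=\e^{-q/2}$ for $a=0$, and $\lambda=\frac q{4|a|}\log\frac1\e$ for $a<0$.
\end{itemize}
Define $\alpha(s)\ge R$ by $\e^q\lambda A(\alpha(s))=s$. In each case $S_j:=\e^q\lambda A(T_j)\to\infty$, and $\beta(r_1+1)\le T_j$ for large $j$. The function $U_j(s,r):=u_j(\alpha(s),\beta(r))/\e$ satisfies
\[
U_j=H(r)+\int_0^s\!\!\int_{r_0}^rW_j|U_j|^p+\mathcal R_j,\qquad W_j:=\frac{\alpha^{1+a}\beta'F}{4\lambda}.
\]
Here $H(r)=h(\beta(r))$ does not depend on $j$, and $H(r_1)=m$. The remainder $\mathcal R_j$ is the contribution of $\{\alpha<R\}$ and, if $b=0$, of $\{\beta<R\}$.

Fix $s_1>0$. We claim that, for large $j$,
\[
W_j\ge c\ \mbox{ on }[s_1,S_j]\times[r_0,r_1+1],\qquad W_j\to w\ \mbox{ in }L^1([0,s_1]\times[r_0,r_1]).
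\]
If $b>0$ or $a=b=0$, Lemma \ref{weight} shows that $c\le W_j\le C$ and $W_j\to w$ almost everywhere. If $a<0=b$, the same is true where $\alpha(s)\ge\beta(2)$. The rest is the set $s<\e^q\lambda A(\beta(2))=O(\e^{q/2}\lambda)=o(1)$, and the integral of $W_j$ over it is also $O(\e^{q/2}\lambda)$. This proves the claim.

Since $S_j\to\infty$, (\ref{rect}) and Lemma \ref{blow} now give:
\begin{quote}
$(*)$ For fixed $\delta>0$ and a fixed interval $I\subset[r_0,r_1+1]$, the inequality $U_j(s_1,\cdot)\ge\delta$ on $I$ is false for all large $j$.
\end{quote}
With $I=[r_1,r_1+1]$ and monotonicity, this yields $U_j(s_1,r_1)\le1$. By (\ref{past}), $|u_j|\le C\e$ in $\Delta(\alpha(s_1),\beta(r_1))$. On $[0,s_1]\times[r_0,r_1]$ we then have $\mathcal R_j=O(\e^q)$ if $b>0$, and
\[
\mathcal R_j\le C\e^q\{1+A(\alpha(s_1))+A(\beta(1))\}=o(1)\qquad\mbox{if }b=0.
\]
By Lemma \ref{compact} and a diagonal argument, a subsequence converges locally uniformly on $[0,\infty)\times[r_0,r_1]$ to a solution of $U=H+\int_0^s\int_{r_0}^rw|U|^p$. By $(*)$, $U\le0$. Then $v=-U$ contradicts Lemma \ref{strip}, since $m\neq0$.\hfill$\Box$

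\section{Proof of Theorem \ref{set}}
Let $a>0$ and $\theta>1$. The substitution $(s,r)\mapsto(s^a,r^a)$, followed by a dilation, transforms (\ref{limit}) into the same equation with $(a,b)=(1,-\theta)$. So the condition $\tau_-=\infty$ depends only on $p$ and $\theta$. Let $\Theta_p$ be the set of $\theta>1$ for which it holds. The stated alternative is then Theorem \ref{exact}.

The set $\Theta_p$ contains every $\theta>1$ covered by Theorem \ref{global}. It lies in $(1,p)$ by Theorem \ref{negative}. If $\theta_j\in\Theta_p$ and $\theta_j\to\theta>1$, then the weights with $a=1$ converge in $L^1$ on bounded sets, and the solutions satisfy $-1\le U_j\le0$. Lemma \ref{compact} gives $\theta\in\Theta_p$. Thus $\Theta_p$ is relatively closed, and $(p+5)/6\le\theta^*(p)<p$.

By Theorem \ref{global}(iii), $\limsup_{p\to\infty}(p-\theta^*(p))^{1/p}\le1/2$. It remains to fix $\rho\in(0,1/2)$ and to exclude $\theta\in\Theta_p$ with $0<p-\theta\le\rho^p$ for large $p$.

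Suppose that such a $\theta$ exists. Define the quantities of Section 3 for $v=-(2a)^{-2/q}U$, with $v_0=(2a)^{-2/q}$, $Y_0=-\infty$ and $k_\pm=1$. The total mass of $\nu$ is at most $v_0$, and $v>0$ by (\ref{tail}). Hence $Z>0$ on $\R$. The relations (\ref{Z})--(\ref{Nn}) and Lemmas \ref{diag}, \ref{barrier} and \ref{near} hold with the same proofs. The error terms containing $\e$ or $e^{\theta Y_0}$ are absent, so no smallness is needed.

By uniqueness $v$ is symmetric, so $N=2e^{-\sigma Y}n$. Let $\hat V(Y)$ and $\Phi_0(Y)$ be the limits of $\hat v$ and $\Phi$ as $X\to\infty$. Then
\[
e^{\sigma Y}D=\zeta+2n,\qquad\hat V=\zeta+n,\qquad\hat v=\hat V+\int_0^\xi\Phi\,d\xi'.
\]
Since $\Phi$ is non-decreasing in $\xi$, it follows that
\begin{equation}\label{V}
\Phi_0\le n\le\hat V,\qquad e^{\sigma Y}D\le2\hat V,\qquad\hat v\le(1+\xi)\hat V.
\end{equation}
By (\ref{Phi}), $\Phi_0'=-(1-\sigma)\Phi_0+\hat V^p\ge\Phi_0\{\Phi_0^q-(1-\sigma)\}$. As $\Phi_0$ does not blow up, we must have $\Phi_0\le(1-\sigma)^{1/q}\le\rho$.

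Fix $\phi\in(\rho,1/2)$. For $\xi\le p^{-2}$ and large $p$, the last inequality in (\ref{V}) gives $\Phi\le(1+p^{-2})^p\Phi_0\le\phi$. Since $\sigma\to1$ and $\omega\to1$ as $p\to\infty$, Lemmas \ref{near} and \ref{barrier} show that $\zeta>\omega/p$ for all large $Y$. By (\ref{Z}) and (\ref{V}), $\zeta'\ge\sigma\zeta-2^{p+1}\hat V^p$. Therefore, for large $p$ and all large $Y$,
\[
(\zeta+2^{p+1}\Phi_0)'\ge\sigma\zeta-2^{p+1}(1-\sigma)\Phi_0\ge\frac{\sigma\omega}p-2(2\rho)^p>0.
\]
So $\zeta+2^{p+1}\Phi_0$ is unbounded. This contradicts $\zeta\le d_*$ and $\Phi_0\le\rho$, and the proof is complete.\hfill$\Box$

\end{document}
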